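\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\sss}{\mathcal S}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\HR}{\mathcal H_{\mathcal R}}
\newcommand{\Tp}{\mathcal T^{\rm p}}
\newcommand{\Up}{\mathcal U^{\rm p}}
\newcommand{\Vp}{\mathcal V^{\rm p}}
\newcommand{\Tsg}{\mathcal T_{\rm sg}}
\newcommand{\Usg}{\mathcal U_{\rm sg}}
\newcommand{\Zs}{(\mathcal T_{\rm sg})_{\mathcal R}}
\newcommand{\SSS}{\mathbb S}
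\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathsf a}
\newcommand{\fb}{\mathsf b}
\newcommand{\xra}{\xrightarrow}
\newcommand{\Db}{\mathsf D^{\rm b}}
\newcommand{\Homsg}{\operatorname{Hom}_{\rm sg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}

\begin{document}

\title[Singularity categories and pre-SMC reductions]{Singularity categories and reductions \\ by pre-simple-minded collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
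Jin proved that, for a Calabi-Yau triple and a subset of its simple-minded collection (= SMC), the singularity category of the SMC reduction is the simple-minded system (= SMS) reduction of the singularity category. We remove the Calabi-Yau assumption, and allow pre-SMCs which are contained in no SMC. First, we show that the comparison functor is fully faithful if and only if perfect objects detect the morphisms of the SMC reduction. Secondly, we prove that in this case it is an idempotent completion, and that the obstruction to density is the cokernel of an Euler form. Finally, we verify the detection condition for stable modules over self-injective algebras. Examples over symmetric algebras show that the condition can fail, and that every finitely generated abelian group occurs as the obstruction.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Reduction produces a smaller triangulated category from a given one and a part of a generating system. For projective-like objects one has silting reduction and Calabi-Yau (= CY) reduction \cite{IYo}, and Iyama and Yang \cite{IYa} showed that the passage to cluster categories takes the former to the latter. The simple-like counterparts are simple-minded collections (= SMCs) \cite{R2,KY} and simple-minded systems (= SMSs) \cite{KL,D}. SMS reduction is due to Coelho Sim\~oes and Pauksztello \cite{CSP}, and SMC reduction to Jin \cite{J}.

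The main theorem of \cite{J} relates these two operations. Let $(\T,\Tp,\SSS,\sss)$ be an SMC quadruple, so that $\sss$ is an SMC of $\T$ and $\SSS$ is a Serre functor relative to the thick subcategory $\Tp$ of perfect objects. For a pre-SMC $\R$, put
\[ \Tsg=\T/\Tp,\quad \U=\T/\thick\R,\quad \Up=\Tp\cap(\thick\R)^{\perp},\quad \Usg=\U/\Up. \]
By \cite[Theorem 6.4]{J}, if $\SSS=[-d]$, $\R\subset\sss$ and $\Filt\R$ is functorially finite, then $\Usg$ is triangle equivalent to the SMS reduction $\Zs$. Broomhead, Coelho Sim\~oes, Pauksztello and Woolf \cite{BCPW} proved a companion statement for mutations in CY triples. Zhang \cite[Theorem 1.1]{Z} obtained the equivalence for a Nakayama-stable set of simple modules over a self-injective algebra.

In \cite{J} and \cite{Z}, the collection $\R$ is part of an SMC. However, neither reduction needs this, and a pre-SMC often has no completion. Our first aim is to decide exactly when the two reductions agree. We call a pre-SMC $\R$ \emph{admissible} if it is bounded (which is automatic when $\R$ is finite), $\Filt\R$ is functorially finite, and $\SSS\R=\R[-d]$ for some $d\ge0$. The last two conditions are the counterparts in $\T$ of the hypotheses of \cite{CSP}. The answer involves the condition
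\begin{itemize}
\item[(P)] for each non-zero $g:X\to Y$ in $\U$, there is $q:Q\to X$ with $Q\in\Up$ and $gq\neq0$,
\end{itemize}
and the abelian group
\[ G_\R:=\Cok\Big(\chi:K_0(\Tp)\to\bigoplus_{R\in\R}\Z\Big),\qquad \chi(P)_R=\sum_{i\in\Z}(-1)^i\dim\Hom_\T(R[i],P). \]

\begin{Thm}[Theorem \ref{main}]\label{intro1}
For any SMC quadruple and any admissible pre-SMC $\R$, there is a canonical triangle functor $\Phi:\Usg\to\Zs$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $\Phi$ is fully faithful if and only if {\rm(P)} holds.
\item If {\rm(P)} holds, then $\Phi$ identifies $\Zs$ with the idempotent completion of $\Usg$, and there is an exact sequence
\[ 0\to K_0(\Usg)\to K_0(\Zs)\to G_\R\to0. \]
\item $\Phi$ is an equivalence if and only if {\rm(P)} holds and $G_\R=0$.
\end{enumerate}
\end{Thm}

The operations involved are shown in the following diagram.
\[ \xymatrix@C=5pc@R=2.5pc{ \T\ar[rr]^{\text{sing. category}}\ar[d]_{\text{SMC reduction}} && \Tsg\ar@{~>}[d]^{\text{SMS reduction}}\\ \U\ar[r]^{\text{sing. category}} & \Usg\ar[r]^{\Phi} & \Zs } \]

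Our second aim is to verify these conditions. Part (1) of the next result contains Jin's theorem, and shows that its finiteness hypothesis is superfluous.

\begin{Thm}[Theorems \ref{subset} and \ref{stable}]
\begin{enumerate}[\rm(1)]
\item If $\R\subset\sss$ and $\SSS\R=\R[-d]$ with $d\ge0$, then $\R$ is admissible and $\Phi$ is an equivalence.
\item Let $A$ be a finite-dimensional self-injective algebra over an algebraically closed field. Let $\R$ be a finite Nakayama-stable set of $\theta$-stable modules with $\Filt\R$ functorially finite. Then $(\underline{\fmod}A)_\R$ is the idempotent completion of $\Usg$. Moreover, $\Phi$ is an equivalence if and only if the dimension vectors of $\R$ are part of a basis of $K_0(\fmod A)$.
\end{enumerate}
\end{Thm}

Our third aim is to show that all cases of Theorem \ref{intro1} occur.

\begin{Thm}[Examples \ref{ex1}, \ref{ex2} and \ref{ex3}]
Each of the following happens for a finite admissible set $\R$ of modules over a finite-dimensional symmetric algebra.
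\begin{enumerate}[\rm(1)]
\item $\Phi$ is an equivalence, although no SMC contains $\R$.
\item $\Phi$ is fully faithful, and $G_\R$ is any prescribed finitely generated abelian group.
\item $\Zs$ is not equivalent to $\Usg$, even up to direct summands.
\end{enumerate}
\end{Thm}

The example in (3) also shows that the telescope conjecture fails for the derived category of a finite-dimensional symmetric algebra (Corollary \ref{telescope}).

The proof in \cite{J} compares the SMSs induced by $\sss\setminus\R$ on both sides. These are not available here. We use instead a long exact sequence of Tate type, and we construct objects dual to $\R$ in the idempotent completion of $\T/\Up$. Condition (P) is a form of the existence of local covers in the sense of Amiot \cite{Am}. The appearance of $K_0$ is modelled on the localization theorems of Thomason and Neeman \cite{T,N}.

\section{Preliminaries}

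\subsection{Notation}
We fix a field $k$ and put $D=\Hom_k(?,k)$. Categories are $k$-linear, and essentially small except for big module categories and their derived categories. For a class $\mathcal X$ of objects of a triangulated category, $\Filt\mathcal X$ is its extension closure, and $\mathcal X^\perp$, ${}^\perp\mathcal X$ are its $\Hom$-orthogonals. We put $\mathcal X[\le m]=\bigcup_{i\le m}\mathcal X[i]$, and use similar notation for other inequalities. The class $\mathcal X*\mathcal Y$ consists of the middle terms of triangles $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$, $Y\in\mathcal Y$. We often omit the last arrow of a triangle. Numbers of results in \cite{J} refer to the arXiv version.

We need two standard facts.

\begin{Lem}\label{verdier}
Let $\mathcal N$ be a thick subcategory of a triangulated category $\C$, let $X,Y\in\C$, and consider the map $\Hom_\C(X,Y)\to\Hom_{\C/\mathcal N}(X,Y)$. It is injective {\rm(}resp. surjective{\rm)} if each morphism from $\mathcal N$ to $Y$ factors through some $N'\in\mathcal N$ with $\Hom_\C(X,N')=0$ {\rm(}resp. $\Hom_\C(X,N'[1])=0${\rm)}.
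\end{Lem}
\begin{proof}
A morphism in the kernel factors through $\mathcal N$, and this gives injectivity. Under the second hypothesis, a morphism in the quotient can be written as $s^{-1}f$, where $s:Y\to Y'$ has such an $N'$ as its cocone. Then $f:X\to Y'$ factors through $s$.
\end{proof}

\begin{Prop}[{\cite[Section 2]{T}}]\label{thomason}
Let $\mathcal A$ be a strictly full triangulated subcategory of $\C$ such that each object of $\C$ is a summand of an object of $\mathcal A$. Then $K_0(\mathcal A)\to K_0(\C)$ is injective, and $X\in\C$ lies in $\mathcal A$ if and only if $[X]\in K_0(\mathcal A)$.
\end{Prop}

\subsection{SMC quadruples}
A set $\R$ of objects of a triangulated category $\T$ is a \emph{pre-SMC} if $\dim\Hom_\T(R,R')=\delta_{R,R'}$ and $\Hom_\T(R,R'[<0])=0$ for all $R,R'\in\R$. In this case $\thick\R$ has a bounded $t$-structure $(\Filt\R[\ge0],\Filt\R[<0])$. Its heart $\HR=\Filt\R$ is a length category with simple objects $\R$ (see \cite[Proposition 5.4]{KY}, \cite[Proposition 2.5]{J}). An \emph{SMC} is a pre-SMC with $\thick\R=\T$.

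\begin{Def}[{\cite[Definition 4.1]{J}}]
An \emph{SMC quadruple} $(\T,\Tp,\SSS,\sss)$ consists of the following data.
\begin{enumerate}[\rm(1)]
\item A Hom-finite Krull-Schmidt triangulated category $\T$ and a thick subcategory $\Tp$.
\item A triangle autoequivalence $\SSS$ of $\T$ with $\SSS\Tp=\Tp$, and bifunctorial isomorphisms $D\Hom_\T(P,X)\cong\Hom_\T(X,\SSS P)$ for $P\in\Tp$ and $X\in\T$.
\item An SMC $\sss$ such that $({}^\perp\sss[\ge0],{}^\perp\sss[<0])$ and $(\sss[\ge0]^\perp,\sss[<0]^\perp)$ are co-$t$-structures, with ${}^\perp\sss[\ge0]$ and $\sss[<0]^\perp$ contained in $\Tp$.
\end{enumerate}
\end{Def}

We fix such a quadruple. We write $\Hom$ for $\Hom_\T$, $\Homsg$ for $\Hom_{\Tsg}$, and $\pi:\T\to\Tsg$ for the quotient functor. The axioms are self-dual, and $\Hom(X,Y)\cong D\Hom(Y,\SSS X)$ holds as soon as one of $X,Y$ is in $\Tp$. Let $(\T^{\le0},\T^{>0})$ be the $t$-structure of $\sss$. By (3), for all $Y\in\T$ and $n\in\Z$ there is a triangle
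\begin{equation}\label{weight}
P\to Y\to C\quad\text{with } P\in{}^\perp(\T^{\le n})\subset\Tp \text{ and } C\in\T^{\le n}.
\end{equation}
By \cite[Theorem 4.5]{J}, $\Tsg$ is an ideal quotient of a summand-closed subcategory of $\T$, so it is Hom-finite and Krull-Schmidt. By the same theorem, it has the Serre functor $\SSS[-1]$.

\subsection{SMC reduction and SMS reduction}
\begin{Def}
Let $d\ge0$. A pre-SMC $\R$ of $\T$ is \emph{admissible} (with parameter $d$) if
\begin{itemize}
\item[(A1)] $\R\subset\T^{\le c}\cap\T^{\ge-c}$ for some $c\ge0$;
\item[(A2)] $\HR$ is functorially finite in $\T$;
\item[(A3)] $\SSS\R=\R[-d]$ up to isomorphism.
\end{itemize}
\end{Def}

Let $\R$ be admissible. Objects of $\HR$ have finite length. So (A1) and (A2) imply that, for all $X\in\T$ and $m\in\Z$,
\begin{equation}\label{finite}
\sum_{R\in\R,\ i\ge m}\dim\Hom(R[i],X)<\infty,\qquad \sum_{R\in\R,\ i\le m}\dim\Hom(X,R[i])<\infty.
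\end{equation}
In particular, the map $\chi$ of the introduction is well defined. Conditions (A1) and (A2) also imply the hypotheses (R1) and (R2) of \cite[Section 3]{J}, so we have the following result.

\begin{Prop}[{\cite[Theorem 3.1, Proposition 3.2]{J}}]
Let $\ZZ=\R[\ge0]^\perp\cap{}^\perp\R[\le0]$. The composition $\ZZ\subset\T\to\U$ is an equivalence. For all $X\in\T$ and $m\in\Z$, there is a triangle
\begin{equation}\label{trunc}
X'\to X\xra{\lambda}L\quad\text{with } X'\in{}^\perp\R[\le m]\text{ and } L\in\Filt\R[\le m].
\end{equation}
\end{Prop}

Relative Serre duality and (A3) give
\[ \Up=\Tp\cap(\thick\R)^\perp=\Tp\cap{}^\perp(\thick\R)=\Tp\cap\ZZ. \]
Hence morphisms from or to an object of $\Up$ are the same in $\T$ and in $\U$, and $\Up$ is a thick subcategory of $\U$. The functor $\SSS$ preserves $\Up$, induces an autoequivalence of $\U$, and satisfies $\SSS\ZZ=\ZZ[-d]$.

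Now let $\C$ be a Hom-finite Krull-Schmidt triangulated category with Serre functor $\SSS_\C$. Let $\mathcal M$ be a set of objects such that $\dim\Hom_\C(M,M')=\delta_{M,M'}$ and $\Hom_\C(M[i],M')=0$ for $M,M'\in\mathcal M$ and $1\le i\le d$. Suppose that $\SSS_\C\mathcal M[d+1]=\mathcal M$ and that $\Filt\mathcal M$ is functorially finite. By \cite[Theorem A]{CSP}, the \emph{SMS reduction}
\[ \C_{\mathcal M}=\{Y\in\C\mid \Hom_\C(\mathcal M[i],Y)=0=\Hom_\C(Y,\mathcal M[-i])\text{ for }0\le i\le d\} \]
is triangulated. (The field is algebraically closed in \cite{CSP}. As in \cite{J,BCPW}, we use this construction over any field.)

The triangulated structures of $\ZZ\simeq\U$ and of $\C_{\mathcal M}$ are given by the same recipe; see \cite[Proposition 3.6]{J} and \cite[Section 4]{CSP}. Let $X\xra{f}Y\xra{g}C\xra{h}X[1]$ be a triangle of the ambient category, with $X,Y$ in the reduction. Complete a minimal right approximation of $C$ by $\HR$ (resp. $\Filt\mathcal M$) to a triangle
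\begin{equation}\label{hat}
H\to C\xra{u_C}\widehat C.
\end{equation}
Then $\widehat C$ lies in the reduction. The suspension is $X\langle1\rangle=\widehat{X[1]}$, with $f\langle1\rangle u_{X[1]}=u_{Y[1]}f[1]$. The standard triangles are
\[ X\xra{f}Y\xra{u_Cg}\widehat C\xra{h'}X\langle1\rangle,\qquad\text{where } h'u_C=u_{X[1]}h. \]

\section{Comparison of the two reductions}

\subsection{Main results}
In this section and the next, $\R$ is an admissible pre-SMC. We write $\Zs$ for the SMS reduction of $\Tsg$ with respect to the non-zero objects of $\pi\R$; Proposition \ref{functor} shows that it is defined. For $Y\in\T$, we define the \emph{index} $\ind Y\in\bigoplus_{R\in\R}\Z$ by
\begin{equation}\label{index}
(\ind Y)_R=\sum_{i\ge0}(-1)^i\dim\Hom(R[i],Y)+\sum_{i<0}(-1)^i\dim\Hom(Y,\SSS R[i]).
\end{equation}
This makes sense by \eqref{finite}.

\begin{Thm}\label{main}
The composition $\ZZ\subset\T\to\Tsg$ induces a triangle functor $\Phi:\Usg\to\Zs$, and the following hold.
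\begin{enumerate}[\rm(1)]
\item $\Phi$ is full if and only if it is fully faithful, if and only if {\rm(P)} holds.
\item Assume {\rm(P)}. Then $\Phi$ identifies $\Zs$ with the idempotent completion of $\Usg$, and there is an exact sequence
\[ 0\to K_0(\Usg)\to K_0(\Zs)\to G_\R\to0 \]
in which $[\pi Y]$ is sent to the class of $\ind Y$. An object $\pi Y$ of $\Zs$ lies in the essential image of $\Phi$ if and only if $\ind Y\in\operatorname{Im}\chi$.
\item $\Phi$ is an equivalence if and only if {\rm(P)} holds and $G_\R=0$.
\end{enumerate}
\end{Thm}

Part (3) follows from (1) and (2). We prove (1) in this section, and (2) in Section \ref{sec:image}.

\subsection{The comparison functor}
We begin by comparing morphisms in $\T$ with those in its two quotients.

\begin{Lem}\label{compare}
Let $X,Y\in\T$.
\begin{enumerate}[\rm(1)]
\item If $\SSS X\in\T^{>n}$ and $Y\in\T^{\le n}$, then $\Hom(X,Y)\to\Homsg(X,Y)$ is bijective.
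\item If $X\in{}^\perp\R[\le m]$, then $\Hom(X,Y)\to\Hom_\U(X,Y)$ is injective for $Y\in\R[>m]^\perp$, and bijective for $Y\in\R[\ge m]^\perp$.
\end{enumerate}
\end{Lem}
\begin{proof}
We apply Lemma \ref{verdier}. In (1), a morphism from $\Tp$ to $Y$ factors through some $N'\in\Tp\cap\T^{\le n}$ by \eqref{weight}. We have $\Hom(X,N'[i])\cong D\Hom(N'[i],\SSS X)=0$ for $i\ge0$. In (2), a morphism from $\thick\R$ to $Y$ factors through $\Filt\R[\le m]$ in the first case, and through $\Filt\R[<m]$ in the second.
\end{proof}

The next sequence is a version of the one relating ordinary and Tate cohomology \cite{B}; compare \cite[Section 1]{Am}.

\begin{Prop}\label{tate}
For each $X\in\T$, there is an exact sequence, natural in $Y\in\T$,
\begin{multline*}
\Hom(X[1],Y)\xra{\pi}\Homsg(X[1],Y)\xra{\partial}D\Hom(Y,\SSS X)\\
\xra{\eta}\Hom(X,Y)\xra{\pi}\Homsg(X,Y).
\end{multline*}
In particular, $\Hom(X,Y)\to\Homsg(X,Y)$ is onto if $\Hom(Y,\SSS X[-1])=0$.
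\end{Prop}
\begin{proof}
Fix $n$ with $\SSS X\in\T^{>n+1}$, and apply $\Hom(X,?)$ to the triangle \eqref{weight}. By Lemma \ref{compare}(1), for $j=0,1$ we have
\[ \Hom(X[j],C)\cong\Homsg(X[j],C)\cong\Homsg(X[j],Y). \]
Since $C$ and $C[-1]$ have no non-zero morphisms to $\SSS X$, we also have
\[ \Hom(X,P)\cong D\Hom(P,\SSS X)\cong D\Hom(Y,\SSS X). \]
This gives the sequence. It is natural because $\Hom({}^\perp(\T^{\le n}),\T^{\le n})=0$, so that each morphism $Y\to Y'$ extends to a morphism of the triangles \eqref{weight}.
\end{proof}

\begin{Prop}\label{functor}
The SMS reduction $\Zs$ is defined, and
\begin{equation}\label{onesided}
\Zs=\{Y\in\Tsg\mid\Homsg(\R[i],Y)=0\text{ for }0\le i\le d+1\}.
\end{equation}
The functor $\pi$ restricts to a triangle functor $\ZZ\to\Zs$. This induces a triangle functor $\Phi:\Usg\to\Zs$ which annihilates no non-zero object.
\end{Prop}
\begin{proof}
Let $H,H'\in\HR$ and $i\le d$. Then $\SSS H[i-1]\in\HR[<0]$, so the map $\Hom(H[i],H')\to\Homsg(H[i],H')$ is onto by Proposition \ref{tate}. The cases $0\le i\le d$ give the orthogonality conditions for the non-zero objects of $\pi\R$. The case $i=-1$ shows that $\Filt\pi\R=\pi\HR$ up to isomorphism.

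By \eqref{weight}, any object of $\Tsg$ is isomorphic to some $C\in\T^{\le-c-1}$. By Lemma \ref{compare}(1), a right $\HR$-approximation of $C$ in $\T$ remains one in $\Tsg$. With the dual argument, this shows that $\pi\HR$ is functorially finite. The Serre functor $\SSS[-1]$ sends $\pi\R$ to $\pi\R[-d-1]$. Thus $\Zs$ is defined, and Serre duality gives \eqref{onesided}.

For $Y\in\ZZ$ and $0\le i\le d+1$, we have $\Hom(\R[i],Y)=0=\Hom(Y,\SSS\R[i-1])$. Hence $\pi Y\in\Zs$ by Proposition \ref{tate}.

Consider any triangle $H\to C\xra{u}W$ in $\Tsg$ with $H\in\pi\HR$ and $W\in\Zs$. By \eqref{onesided}, neither $\pi\HR$ nor $\pi\HR[1]$ has non-zero morphisms to $\Zs$. It follows that $H\to C$ is a minimal right $\pi\HR$-approximation, and that
\begin{equation}\label{reflect}
\Homsg(W,W')\xra{\ \sim\ }\Homsg(C,W')\quad\text{for all }W'\in\Zs.
\end{equation}
So $\pi$ takes the triangles \eqref{hat} for $\ZZ$ to those for $\Zs$. By \eqref{reflect}, there is a unique isomorphism $\pi(X\langle1\rangle)\cong(\pi X)\langle1\rangle$ compatible with the maps $u$. It is natural in $X$, and with it $\pi$ preserves standard triangles. Finally, the objects of $\ZZ$ annihilated by $\pi$ are those of $\ZZ\cap\Tp=\Up$.
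\end{proof}

\subsection{Full faithfulness}
Since $\U\simeq\ZZ$ is Hom-finite and $\Up$ is closed under direct sums, (P) is equivalent to the following statement.
\begin{itemize}
\item[(P$'$)] For all $X,Y\in\U$, there is $q:Q\to X$ with $Q\in\Up$ such that $\Hom_\U(q,Y)$ is injective.
\end{itemize}
Moreover, (P) is self-dual. Indeed, if $gq\ne0$, then relative Serre duality gives $h:Y\to\SSS Q$ with $hgq\ne0$, and the converse is similar.

Let $Y\in\ZZ$. A \emph{modification} of $Y$ is a morphism $s:Y\to Y'$ in $\T$ whose cocone lies in $\Up$. Then $Y'\in\ZZ$, and modifications are closed under composition. For $X,Y\in\ZZ$, each morphism $X\to Y$ in $\Usg$ has the form $s^{-1}f$, with $s$ a modification and $f$ in $\T$. A morphism $f:X\to Y$ of $\T$ vanishes in $\Usg$ if and only if $sf=0$ for some modification $s$. Lemma \ref{compare}(2) gives
\begin{equation}\label{same}
\Hom(Y,\SSS X[-j])\cong\Hom_\U(Y,\SSS X[-j])\quad\text{for }X,Y\in\ZZ,\ j\ge0.
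\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Assume (P). Let $X,Y\in\ZZ$ and $\alpha\in\Homsg(X,Y)$. By (P$'$) and \eqref{same}, there is $q:Q\to Y$ with $Q\in\Up$ and $\Hom(q,\SSS X[-1])$ injective. The associated modification $s$ satisfies $\Hom(s,\SSS X[-1])=0$. Apply Proposition \ref{tate} to $X[-1]$. By naturality $\partial(s\alpha)=0$, so $s\alpha=\pi f$ for some $f$ in $\T$. Thus $\alpha=\Phi(s^{-1}f)$, and $\Phi$ is full.

Assume that $\Phi$ is full. We deduce faithfulness by Rickard's argument \cite{R1}. Let $X\xra{f}Y\xra{g}W$ be a triangle in $\Usg$ with $\Phi f=0$. Then $\Phi g$ is a split monomorphism, so $\Phi(hg)=1$ for some $h$. The cone of $hg$ is annihilated by $\Phi$, and hence is zero. So $hg$ is invertible and $f=0$.

Assume that $\Phi$ is fully faithful. Let $g$ be a morphism in $\U$ such that $gq=0$ for all $q$ with source in $\Up$. By \eqref{same}, we may take $g$ to be a morphism $Y\to\SSS X$ in $\T$ with $X,Y\in\ZZ$. It factors through every modification of $Y$. Let $\xi\in D\Hom(Y,\SSS X)$. We show that $\xi(g)=0$.

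The morphism $\eta(\xi)$ vanishes in $\Tsg$, hence in $\Usg$. So $s_1\eta(\xi)=0$ for a modification $s_1:Y\to Y_1$. Therefore $s_{1*}\xi=\partial\alpha$ for some $\alpha\in\Homsg(X[1],Y_1)$. By \eqref{reflect}, $\alpha=\alpha'u_{X[1]}$ with $\alpha'\in\Homsg(X\langle1\rangle,Y_1)$. Since $\Phi$ is full, there is a modification $s_2$ of $Y_1$ such that $s_2\alpha'$ comes from $\T$. Then $s_2\alpha$ also comes from $\T$, and so $(s_2s_1)_*\xi=\partial(s_2\alpha)=0$. As $g$ factors through $s_2s_1$, we get $\xi(g)=0$. Since $\xi$ is arbitrary, $g=0$.
\end{proof}

\section{The image of the comparison functor}\label{sec:image}

\subsection{The index}
Let $\V$ be the idempotent completion of $\T/\Up$. By \cite{BS} it is triangulated, and $\pi$ extends to a triangle functor $\pi:\V\to\Tsg$. Let $\Vp$ be the kernel of this functor. Morphisms from or to an object of $\thick\R$ are the same in $\T$ and in $\V$. For $Y\in\V$, the object $Y\oplus Y[1]$ is isomorphic to an object of $\T$ by Proposition \ref{thomason}. In this section, orthogonal classes are taken in $\V$.

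Define homological functors on $\V$ by
\[ \fa^R_i(Y)=\Hom_\V(R[i],Y),\qquad \fb^R_i(Y)=D\Hom_\V(Y,\SSS R[i]), \]
and let $\fa_i$, $\fb_i$ be their direct sums over $R\in\R$. For $X=R[i]$, all terms in Proposition \ref{tate} are restrictions of additive functors on $\V$. So the natural exact sequence extends to $\T/\Up$, and then to $\V$. Put
\[ \E=\{Y\in\V\mid\pi Y\in\Zs\},\qquad \ZZ'=\R[\ge0]^\perp\cap{}^\perp\R[\le0]\subset\V. \]
Thus $Y\in\ZZ'$ if and only if $\fa_i(Y)=0$ for $i\ge0$ and $\fb_i(Y)=0$ for $i\le d$. The exact sequence and \eqref{onesided} show that $\ZZ'\subset\E$, and that
\begin{equation}\label{eta}
\eta:\fb_i^R(Y)\xra{\ \sim\ }\fa_i^R(Y)\quad\text{if $Y\in\E$ and $0\le i\le d$, or if $Y\in\Vp$.}
\end{equation}
The formulas for $\ind$ and $\chi$ extend to $\V$ and $\Vp$ respectively. The index vanishes on $\ZZ'$. By \eqref{eta}, it agrees with $\chi$ on $\Vp$.

\begin{Lem}\label{additive}
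If $P\to Y\to Y'$ is a triangle in $\V$ with $P\in\Vp$ and $Y'\in\E$, then $\ind Y=\chi(P)+\ind Y'$.
\end{Lem}
\begin{proof}
We have $Y\in\E$. By \eqref{eta}, the natural transformation $\eta$ identifies the maps $\fb_0^R(Y)\to\fb_0^R(Y')$ and $\fa^R_0(Y)\to\fa^R_0(Y')$. So two long exact sequences splice to one:
\[ \cdots\to\fa^R_1(Y')\to\fa^R_0(P)\to\fa^R_0(Y)\to\fa^R_0(Y')\to\fb^R_{-1}(P)\to\fb^R_{-1}(Y)\to\cdots. \]
It has finitely many non-zero terms, and we take the alternating sum of dimensions.
\end{proof}

An isomorphism in $\Tsg$ is a fraction of two morphisms of $\T$ with cones in $\Tp$. Hence, for $Y\in\T$ with $\pi Y\in\Zs$, the class of $\ind Y$ in $G_\R$ depends only on the isomorphism class of $\pi Y$. We denote it by $\ob(\pi Y)$. The function $\ob$ is additive on direct sums, and vanishes on the essential image of $\Phi$.

\subsection{Dual objects}
For the rest of this section we assume (P).

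\begin{Lem}\label{vanish}
Let $P\in\Vp$, $Y\in\V$ and $m\in\Z$.
\begin{enumerate}[\rm(1)]
\item If $P\in{}^\perp\R[>m]$ and $Y\in{}^\perp\R[\le m]$, then $\Hom_\V(P,Y)=0$.
\item If $P\in\R[<m]^\perp$ and $Y\in\R[\ge m]^\perp$, then $\Hom_\V(Y,P)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
By duality it suffices to prove (1). Passing to $P\oplus P[-1]$ and $Y\oplus Y[1]$, we may assume $P\in\Tp$ and $Y\in\T$. A morphism $P\to Y$ in $\V$ is a fraction $s^{-1}f$ with $f:P\to Y'$ in $\T$, and $Y'$ again lies in ${}^\perp\R[\le m]$.

Since $\SSS P\in\R[>m]^\perp$, the map $\Hom(Y',\SSS P)\to\Hom_\U(Y',\SSS P)$ is injective by Lemma \ref{compare}(2). By (P$'$), there is $q:Q\to Y'$ with $Q\in\Up$ such that $\Hom(q,\SSS P)$ is injective. Dualizing, $\Hom(P,q)$ is surjective. So $f$ factors through $Q$, and is zero in $\V$.
\end{proof}

The next result provides substitutes for the injective hulls of the objects of $\R$. Its first step is a finite part of the construction of \cite{R2}.

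\begin{Prop}\label{dual}
For each $R\in\R$, there is $I_R\in\Vp$ such that
\[ \dim\fa_i^{R'}(I_R)=\dim\fb_i^{R'}(I_R)=\delta_{R,R'}\delta_{i,0}\quad\text{for all }R'\in\R,\ i\in\Z. \]
\end{Prop}
\begin{proof}
It suffices to find, for each $R$, an object $P_R\in\Vp$ with $\dim\Hom_\V(P_R,R'[i])=\delta_{R,R'}\delta_{i,0}$. Indeed, by (A3) and \eqref{eta} we can then put $I_R=P_{\SSS R[d]}[-d]$.

\emph{Step 1.} For each $m\ge0$ we construct $N_m\in\Filt\R[\le m]$ such that
\begin{equation}\label{Nm}
\dim\Hom(N_m,R'[i])=\delta_{R,R'}\delta_{i,0}\quad\text{for }R'\in\R,\ i\le m+1.
\end{equation}
The object $N_{-1}=R$ satisfies \eqref{Nm} for $m=-1$. Given $N_{m-1}$, take a triangle
\[ H[m]\to N_m\to N_{m-1}\xra{a}H[m+1], \]
where $a$ is a minimal left $\HR[m+1]$-approximation. Wakamatsu's lemma (\cite[Lemma 1.1]{CSP}) gives $\Hom(N_m,\R[m+1])=0$.

The map $\Hom(a,R'[m+1])$ is injective, as observed in \cite[Lemma 4.6]{D}. Indeed, a non-zero $p:H\to R'$ is an epimorphism in $\HR$. If $p[m+1]a=0$, then $a$ factors through $(\ker p)[m+1]$, which contradicts minimality. The long exact sequence now gives $\Hom(N_{m-1},R'[i])\cong\Hom(N_m,R'[i])$ for $i\le m$. This proves \eqref{Nm}.

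\emph{Step 2.} Put $m=2c$ and $N=N_m$. Take the triangle $P\to N\to C$ of \eqref{weight} with $n=-c-1$. By (A1), we have $P\in{}^\perp\R[>m]$ and $C\in{}^\perp\R[\le0]$. Let $P'\to P\xra{\lambda}L$ be the triangle \eqref{trunc} for this $m$. The morphism $P\to N$ factors as $v\lambda$ with $v:L\to N$.

Let $M$ be the cone of $v$. The octahedral axiom gives $M\in C*P'[2]\subset{}^\perp\R[\le0]$. We also have $M\in N*L[1]\subset\Filt\R[\le m+1]$. Hence $M\in\Filt(\R[1]\cup\dots\cup\R[m+1])$, and $\Hom(N,M)=0$ by \eqref{Nm}. So $v$ is a split epimorphism. Let $e'\in\End(L)$ be an idempotent with image $N$.

\emph{Step 3.} Lemma \ref{vanish}(1) gives $\Hom_\V(P,P')=0=\Hom_\V(P,P'[1])$. We also have $\Hom(P',L)=0=\Hom(P'[1],L)$. So composition with $\lambda$ gives bijections
\[ \End_\V(P)\xra{\ \sim\ }\Hom(P,L)\xleftarrow{\ \sim\ }\End(L), \]
and the resulting map $\End_\V(P)\to\End(L)$ is a ring isomorphism. Let $e$ be the idempotent with $\lambda e=e'\lambda$, and let $P_R\in\Vp$ be its image.

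For $i\le m$, the map $\Hom(\lambda,R'[i])$ is bijective and compatible with $e$ and $e'$. Thus $\Hom_\V(P_R,R'[i])\cong\Hom(N,R'[i])$. For $i>m$, the space $\Hom_\V(P_R,R'[i])$ is a summand of $\Hom(P,R'[i])=0$.
\end{proof}

Let $\varepsilon_R$ denote the standard basis vectors of $\bigoplus_{R\in\R}\Z$. Then $\chi(I_R[i])=(-1)^i\varepsilon_R$.

\begin{Prop}\label{surgery}
For each $Y\in\E$, there is $Y'\in\ZZ'$ with $\pi Y'\cong\pi Y$ and
\[ [Y]-[Y']=\sum_{R\in\R}(\ind Y)_R\,[I_R]\quad\text{in }K_0(\V). \]
\end{Prop}
\begin{proof}
We reach $\ZZ'$ in finitely many steps. Each step replaces $Y$ by the cocone of a morphism $Y\to I_R[i]$, or by the cone of a morphism $I_R[i]\to Y$. Such a step preserves $\pi Y$ and subtracts $(-1)^i[I_R]$ from $[Y]$. By Lemma \ref{additive}, it subtracts $(-1)^i\varepsilon_R$ from $\ind Y$. Since the index vanishes on $\ZZ'$, the formula will follow.

Suppose first that $\fa_i(Y)\ne0$ for some $i\ge0$, and take the largest such $i$. Choose a triangle $K\to R[i]\xra{f}Y$ with $R\in\R$ and $f\ne0$. For $j\ge i$, the map $\fa_j(f)$ is injective and $\fa_{j+1}(Y)=0$. So $K\in\R[\ge i]^\perp$, and $\Hom_\V(K,I_R[i])=0$ by Lemma \ref{vanish}(2). Therefore a non-zero morphism $R[i]\to I_R[i]$ extends along $f$ to $g:Y\to I_R[i]$. All maps $\fa_j(g)$ are surjective. Replacing $Y$ by the cocone of $g$ thus lowers $\sum_{j\ge0}\dim\fa_j(Y)$ by one. By \eqref{finite}, we may assume after finitely many steps that
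\begin{equation}\label{half}
\fa_j(Y)=0\quad\text{for all }j\ge0.
\end{equation}
Then $\fb_j(Y)=0$ for $0\le j\le d$ by \eqref{eta}.

Suppose next that $\fb_i(Y)\ne0$ for some $i<0$, and take the smallest such $i$. Choose a triangle $Y\xra{f}\SSS R[i]\to K$ with $f\ne0$. As above, $K\in{}^\perp\R[\le i-d]$. Since $I_R[i]\in{}^\perp\R[>i-d]$, Lemma \ref{vanish}(1) shows that a non-zero morphism $I_R[i]\to\SSS R[i]$ lifts to $g:I_R[i]\to Y$. All maps $\fb_j(g)$ are injective, so the cone $Y_1$ of $g$ satisfies $\fb_j(Y_1)=\Cok\fb_j(g)$. Thus $\sum_{j<0}\dim\fb_j$ drops by one.

The object $Y_1$ still satisfies \eqref{half}. For $j=0$ this follows from $\fa_0(Y_1)\cong\fb_0(Y_1)=0$. For $j>0$ it follows from the exact sequence
\[ 0=\fa_j(Y)\to\fa_j(Y_1)\to\fa_{j-1}(I_R[i])=0. \]
After finitely many such steps we obtain an object of $\ZZ'$.
\end{proof}

\begin{Lem}\label{onto}
Every element of $G_\R$ is a value of $\ob$.
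\end{Lem}
\begin{proof}
Let $R\in\R$, $j\in\{1,2\}$ and $I=I_R[-j]$, so that $I\in\R[\ge0]^\perp$. Write $I$ as the image of an idempotent $e\in\End_\V(X)$ with $X\in\T$. Take the triangle $X'\to X\xra{\lambda}L$ of \eqref{trunc} with $m=0$.

The map $\End(L)\to\Hom_\V(X,L)$ is bijective, so there is an idempotent $e'\in\End(L)$ with $e'\lambda=\lambda e$. Hence $\lambda$ has a direct summand $I\to N$ with $N\in\Filt\R[\le0]$. Its cocone $Y'$ is a summand of $X'$, and so lies in ${}^\perp\R[\le0]$. Moreover $Y'\in N[-1]*I\subset\R[\ge0]^\perp$. Thus $Y'\in\ZZ'$.

Now consider the triangle $I[-1]\to N[-1]\to Y'$. It shows that the object $N[-1]$ of $\T$ lies in $\E$. By Lemma \ref{additive}, its index is $(-1)^{j+1}\varepsilon_R$. So the classes of $\pm\varepsilon_R$ are values of $\ob$, and we conclude by taking direct sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We first show that $\ob(\pi Y)=0$ implies that $\pi Y$ is in the essential image of $\Phi$. Every element of $K_0(\Tp)$ is the class of an object, so $\ind Y=\chi(P)$ for some $P\in\Tp$. Replacing $Y$ by $Y\oplus P[1]$, we may assume $\ind Y=0$. Proposition \ref{surgery} gives $Y'\in\ZZ'$ with $\pi Y'\cong\pi Y$ and $[Y']=[Y]$ in $K_0(\V)$. By Proposition \ref{thomason}, $Y'$ is isomorphic to an object of $\T$, and this object lies in $\ZZ$. So the essential image of $\Phi$ is exactly the zero locus of $\ob$.

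By Lemma \ref{onto}, for each $W\in\Zs$ there is $W'$ with $\ob(W\oplus W')=0$. So $W$ is a summand of an object in the image. The category $\Zs$ is closed under summands in $\Tsg$, and hence is idempotent complete. Since $\Phi$ is fully faithful, $\Zs$ is the idempotent completion of $\Usg$.

By Proposition \ref{thomason}, $K_0(\Usg)\to K_0(\Zs)$ is injective. Let $\kappa(W)$ be the class of $W$ in its cokernel. Both $\kappa$ and $\ob$ are surjective and additive on direct sums, and both have the image of $\Phi$ as zero locus. With $W'$ as above, it follows that
\[ \kappa(W_1)=\kappa(W)\iff W_1\oplus W'\text{ is in the image of }\Phi\iff\ob(W_1)=\ob(W). \]
So $\kappa(W)\mapsto\ob(W)$ is an isomorphism from the cokernel to $G_\R$.
\end{proof}

\section{Applications and examples}

Since $\ZZ\simeq\U$, condition (P) follows from the next statement, which we check in the applications.
\begin{itemize}
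\item[(P$''$)] Let $g:X\to Y$ be a morphism in $\T$ with $gq=0$ for all $q:Q\to X$, $Q\in\Up$. Then $g$ factors through $\thick\R$.
\end{itemize}

\subsection{Subsets of the SMC}
\begin{Thm}\label{subset}
Let $\R\subset\sss$ satisfy $\SSS\R=\R[-d]$ with $d\ge0$. Then $\R$ is admissible, and $\Phi:\Usg\to\Zs$ is a triangle equivalence.
\end{Thm}
\begin{proof}
Let $\mathcal H=\Filt\sss$. For $X\in\T$, take $X\to C$ as in \eqref{weight} with $n=0$. Compose it with the map from $C$ to the largest quotient of $\mathrm H^0(C)$ lying in the Serre subcategory $\HR$ of $\mathcal H$. This is a left $\HR$-approximation. With the dual construction we get (A2), so $\R$ is admissible. The same argument shows that \eqref{finite} holds for $\sss$.

Let $S\in\sss$, and take $P\to S\to C$ as in \eqref{weight} with $n=-1$. Then $P\in{}^\perp\sss[\ne0]$, and $P\to S$ is non-zero. Choose an indecomposable summand $P_S$ of $P$ with $\Hom(P_S,S)\ne0$. The functor $\Hom(P_S,?)$ is exact on $\mathcal H$ and represented by $\mathrm H^0(P_S)$, and $\End\mathrm H^0(P_S)\cong\End P_S$ is local. So $\mathrm H^0(P_S)$ is a projective cover of $S$, and
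\[ \dim\Hom(P_S,S'[i])=\delta_{S,S'}\delta_{i,0}\quad\text{for }S'\in\sss,\ i\in\Z. \]
Hence $\chi(P_{\SSS R[d]})=(-1)^d\varepsilon_R$, and so $G_\R=0$. Also $P_S\in\Up$ for $S\notin\R$.

We claim that each $X'\in{}^\perp\R[\le m]$ admits a morphism $Q\to X'$ with $Q\in\Up$ and cone in $\T^{<-m}$. We use induction on $\sum_{S\in\sss,\,i\le m}\dim\Hom(X',S[i])$. If the sum is zero, take $Q=0$. Otherwise choose a non-zero $X'\to S[i]$ with $i$ minimal. Then $S\notin\R$, and the cone of this morphism is in $\T^{<-i}$. So a non-zero morphism $P_S[i]\to S[i]$ lifts to $X'$. The cone of the lift lies in ${}^\perp\R[\le m]$ and has a smaller sum. The claim follows by the octahedral axiom.

Let $g:X\to Y$ be as in (P$''$), with $Y\in\T^{\ge-m}$, and take the triangle \eqref{trunc}. By the claim, $X'\to X\to Y$ factors through $\T^{<-m}$, so it is zero. Hence $g$ factors through $L$. Now apply Theorem \ref{main}(3).
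\end{proof}

\subsection{Stable modules}
From now on $k$ is algebraically closed, and modules are right modules. Let $A$ be a finite-dimensional self-injective algebra. Then $\T=\Db(\fmod A)$, the perfect complexes, the Nakayama functor $\SSS$ and the simple modules form an SMC quadruple \cite[Example 4.2]{J}. We have $\Tsg\simeq\underline{\fmod}A$.

Let $\theta:K_0(\fmod A)\to\Z$ be a homomorphism. A module $M\ne0$ is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta(M')<0$ for all submodules $0\ne M'\subsetneq M$. Pairwise non-isomorphic $\theta$-stable modules form a pre-SMC. For $\theta=0$, the stable modules are the simple ones.

\begin{Thm}\label{stable}
Let $\R$ be a finite set of pairwise non-isomorphic $\theta$-stable modules. Assume that $\SSS\R=\R$ and that $\HR$ is functorially finite in $\fmod A$. Then $\R$ is admissible with $d=0$, and {\rm(P)} holds. The group $G_\R$ is the cokernel of the matrix whose rows are the dimension vectors of the modules in $\R$.
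\end{Thm}

In particular, $G_\R=0$ if and only if these dimension vectors are part of a basis of $K_0(\fmod A)$.

For a set $\Sigma$ of morphisms in $\proj A$, we call $V\in\Mod A$ \emph{$\Sigma$-local} if $\Hom_A(\sigma,V)$ is bijective for all $\sigma\in\Sigma$. The proof uses the following lemma.

\begin{Lem}\label{local}
Under the assumptions of Theorem \ref{stable}, there is a finite set $\Sigma$ with two properties. The modules in $\R$ are $\Sigma$-local, and each $\Sigma$-local module has a finite filtration whose factors are summands of products of modules in $\R$.
\end{Lem}
\begin{proof}
We apply \cite[Theorem 1.5]{AI} (see also \cite{Fe}) to the $\theta$-semistable module $M=\bigoplus_{R\in\R}R$. It gives $r\ge1$ and $\sigma:P_1\to P_0$ in $\proj A$ such that $\Hom_A(\sigma,M)$ is bijective and
\[ \dim\Hom_A(P_0,?)-\dim\Hom_A(P_1,?)=r\theta. \]
Let $\Gamma$ be the universal localization of $A$ at $\sigma$ \cite[Chapter 4]{S}. It is a finitely generated $k$-algebra, and $\Mod\Gamma$ is the full subcategory of $\sigma$-local modules in $\Mod A$. A $\Gamma$-submodule $R'$ of $R\in\R$ has $\theta(R')=0$, so $R$ is a simple $\Gamma$-module. If $J$ is the annihilator of $M$ in $\Gamma$, then $\Gamma/J$ is therefore finite-dimensional and semisimple, with simple modules $\R$.

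A right ideal of finite codimension in a finitely generated algebra is finitely generated. By induction, each $J^t$ is a finitely generated right ideal and $\Gamma/J^t\in\HR$. Let $A\to H$ be a left $\HR$-approximation. Then $H$ is a $\Gamma$-module, and $HJ^t=0$ for some $t\ge1$. Each module in $\HR$ is a quotient of a power of $H$, so $J^t$ annihilates $\Gamma/J^{t+1}$. Hence the ideal $I=J^t$ satisfies $I^2=I$.

Let $x=(x_1,\dots,x_p)$ generate $I$ as a right ideal. Then $x=xB$ for a square matrix $B$ with entries in $I$. As in Nakayama's lemma, the equation $x(1-B)=0$ shows that a $\Gamma$-module $V$ satisfies $VI=0$ if and only if $1-B$ acts bijectively on $V^p$.

By Cramer's rule for universal localizations \cite[Chapter 4]{S}, there is $\tau$ in $\proj A$ such that $1-B$ and $\tau\otimes_A\Gamma$ become isomorphic morphisms after adding identity maps. For $\Sigma=\{\sigma,\tau\}$, the $\Sigma$-local modules are thus the $\Gamma/J^t$-modules. The filtration $(VJ^i)_i$ has the required form.
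\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
The subcategory $\fmod A$ is functorially finite in $\T$ by the proof of Theorem \ref{subset}, so (A2) holds. If $P$ is the injective hull of a simple module $S$, then $\chi(P)_R=[R:S]$. This gives the description of $G_\R$.

We check (P$''$). Let $\mathcal Q\subset\Up$ be the thick subcategory generated by the cones of the morphisms in the set $\Sigma$ of Lemma \ref{local}. Let $g:X\to Y$ be as in (P$''$). By \cite[Sections 1 and 2]{N}, there is a triangle $X_1\to X\to X_2$ in $\mathsf D(\Mod A)$ such that $X_2\in\mathcal Q^\perp$ and every morphism from a perfect complex to $X_1$ factors through $\mathcal Q$. The cohomology modules of $X_2$ are $\Sigma$-local.

The composition $X_1\to Y$ vanishes on all perfect complexes mapping to $X_1$. We have
\[ \Hom_{\mathsf D(\Mod A)}(?,Y)\cong D\mathrm H^0(?\otimes^{\bf L}_ADY), \]
and a semi-free resolution of $X_1$ is a directed union of perfect subcomplexes. So $X_1\to Y$ is zero. If $Y\in\T^{\ge-m}$, then $g$ therefore factors through $\tau^{\ge-m}X_2$.

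Take the triangle \eqref{trunc} for $X$ and $m$. By Lemma \ref{local}, there are no non-zero morphisms $X'\to V[i]$ with $V$ a $\Sigma$-local module and $i\le m$. Since $X'$ is bounded above, there are none to $\tau^{\ge-m}X_2$ either. So $X'\to X\to Y$ is zero, and $g$ factors through $L$.
\end{proof}

\subsection{Examples}
All our examples belong to one family. Fix $\ell\ge3$, $n\ge2$, and non-zero finite-dimensional vector spaces $V^s_i$ for $1\le s\le n$ and $1\le i\le\ell$. Put $R_s=\bigoplus_iV^s_i$, and let $E=\prod_s\End_k(R_s)$ act on the right. Let $e_i\in E$ be the projection onto $\bigoplus_sV_i^s$, and put $J_s=\bigoplus_{i<j}\Hom_k(V^s_i,V^s_j)$. Define
\[ \Lambda=\bigoplus_ike_i\oplus\bigoplus_sJ_s\subset E,\qquad A=\Lambda\ltimes D\Lambda. \]
The trivial extension $A$ is symmetric, so $\SSS\cong\mathrm{id}$. We view $R_s$ as an $A$-module annihilated by $D\Lambda$, and write $S_i$ for the simple modules.

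\begin{Lem}\label{family}
We have $\dim\Hom_A(R_s,R_t)=\delta_{s,t}$ and $\Ext^1_A(R_s,R_t)=0$. Hence each subset $\R$ of $\{R_1,\dots,R_n\}$ is admissible, with $\HR=\add\R$. If $\dim V^s_1=\dim V^s_\ell$, then $R_s$ is stable for $\theta(M)=\dim Me_1-\dim Me_\ell$.
\end{Lem}
\begin{proof}
For $a=1,2$, put $R_s^{\ge a}=\bigoplus_{i\ge a}V_i^s$, and let $f:R_s^{\ge a}\to R_t$ be $\Lambda$-linear. If $s=t$, then the components of $f$ intertwine all linear maps $V_i^s\to V_j^s$ with $a\le i<j$. So $f$ is a scalar multiple of the inclusion. If $s\ne t$, then $f$ vanishes on $R_s^{\ge a}J_s=\bigoplus_{i>a}V_i^s$. Its image is annihilated by $J_t$, and so lies in $V_\ell^t$. As $a<\ell$, we get $f=0$. Thus $\dim\Hom_\Lambda(R_s^{\ge a},R_t)=\delta_{s,t}$.

Put $m_s=\dim V_1^s$. Then $e_1\rad\Lambda\cong\bigoplus_s(R_s^{\ge2})^{m_s}$. The restriction map
\[ \Hom_\Lambda(e_1\Lambda,R_t)\to\Hom_\Lambda(e_1\rad\Lambda,R_t) \]
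is injective, since $\Hom_\Lambda(S_1,R_t)=0$. Both sides have dimension $m_t$, so $\Ext^1_\Lambda(S_1,R_t)=0$. The module $e_1E\cong\bigoplus_sR_s^{m_s}$ contains $e_1\Lambda$, and the quotient is a sum of copies of $S_1$. Hence $\Ext^1_\Lambda(R_s,R_t)=0$.

The module $R_s$ is generated by $V_1^s$, and $\Lambda e_1=ke_1$. For $t\ne s$ we have $R_sJ_t=0$ but $e_1J_t\ne0$. So $D(R_s\otimes_\Lambda D\Lambda)\cong\Hom_\Lambda(R_s,\Lambda)=0$. On an extension of $R_s$ by any $R_t$ over $A$, the action of $D\Lambda$ is given by a map $R_s\otimes_\Lambda D\Lambda\to R_t$, and hence vanishes. Therefore $\Ext^1_A(R_s,R_t)=0$.

Finally, a non-zero proper submodule of $R_s$ either lies in $V^s_\ell$, or contains $V_\ell^s$ and does not contain $V_1^s$. This gives stability.
\end{proof}

\begin{Ex}\label{ex1}
Let $\ell=3$, $n=2$ and $\dim V_i^s=1$ for all $s,i$. Then $\Lambda$ is the algebra of Bondal's quiver, and the Euler form argument below is similar to the one in \cite{Ku}. Let $\R=\{R_1\}$. By Theorem \ref{stable}, (P) holds and $G_\R=0$. So $\Phi$ is an equivalence.

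Suppose that some SMC of $\T$ contains $R_1$. By \cite[Theorem 5.1]{R2}, it is the image of the three simple modules of another algebra under a derived equivalence. The image $Q$ of a suitable indecomposable projective module is then perfect, with $\Hom(Q,Q[\ne0])=0$ and $\Hom(Q,R_1[i])=0$ for all $i$. Write $[Q]=\sum x_i[e_iA]$. Orthogonality to $R_1$ gives $x_1+x_2+x_3=0$. All entries of the Cartan matrix of $A$ equal $2$, so
\[ \dim\End Q=2(x_1+x_2+x_3)^2=0, \]
a contradiction. Thus no SMC contains $\R$.
\end{Ex}

\begin{Ex}\label{ex2}
For the same algebra and $\R=\{R_1,R_2\}$, Theorem \ref{stable} gives (P) and $G_\R=\Z^2/\Z(1,1)\cong\Z$. So $\Usg$ is not idempotent complete, and is not equivalent to $\Zs$.

More generally, any finitely generated abelian group $G$ can be written as $\Z^n/L$ with $n\ge2$ and $\mathbf1=(1,\dots,1)\in L$. Adding multiples of $\mathbf1$, we find generators $v_1,\dots,v_\ell$ of $L$ with positive entries, where $\ell\ge3$ and $v_1=v_\ell=\mathbf1$. Let $\dim V_i^s$ be the $s$-th entry of $v_i$, and let $\R=\{R_1,\dots,R_n\}$. Then (P) holds and $G_\R\cong G$.
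\end{Ex}

\begin{Ex}\label{ex3}
Let $\ell=n=3$, with $\dim V_s^s=3$ and $\dim V_i^s=1$ for $i\ne s$. Let $\R=\{R_1,R_2,R_3\}$. We show that $\Up=0$.

Let $Q\in\Up$ be a minimal bounded complex of projective modules, and let $x_i$ be the total multiplicity of $e_iA$ in it. The acyclic complex $W=\Hom_A(Q,R_s)$ decomposes as a vector space as $W_1\oplus W_2\oplus W_3$, where $\dim W_i=x_i\dim V_i^s$. By minimality, the differential $\delta$ maps $W_i$ into $\bigoplus_{j>i}W_j$. Hence
\[ \dim W_s=\dim\delta(W_s)+\dim(W_s\cap\operatorname{Im}\delta)\le\sum_{j>s}\dim W_j+\sum_{j<s}\dim W_j. \]
That is, $3x_s\le\sum_{j\ne s}x_j$. Summing over $s$ gives $x_1=x_2=x_3=0$.

So $\Usg=\U$. The simple module $S_2$ is a non-zero object of $\ZZ$, and therefore (P) fails. By Lemma \ref{compare}(2), we have $\Hom_\U(S_2,S_2[-1])=0$. In contrast, for every non-zero $Y\in\Zs$, \eqref{reflect} and Serre duality give
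\[ \Homsg(Y\langle1\rangle,Y)\cong\Homsg(Y[1],Y)\cong D\Homsg(Y,Y)\ne0. \]
Hence there is no fully faithful triangle functor $\Usg\to\Zs$ at all.
\end{Ex}

We close with a consequence of the last example. The telescope conjecture for $\mathsf D(\Mod A)$ asserts that every smashing subcategory is generated by perfect complexes. Keller \cite{Ke} disproved it for a non-noetherian commutative ring, and a counterexample for a smooth proper stable category is announced in \cite{Fr}.

\begin{Cor}\label{telescope}
For the algebra $A$ of Example \ref{ex3}, $\mathsf D(\Mod A)$ has a non-zero smashing subcategory containing no non-zero perfect complex.
\end{Cor}
\begin{proof}
By Lemma \ref{family}, the direct sums of modules in $\R$ form a class closed under kernels, cokernels, extensions and coproducts. Each of them is a summand of a product of modules in $\R$. So the complexes with cohomology in this class form a localizing subcategory $\LL$.

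For $m\ge0$, let $A\to L_m$ be the morphism $\lambda$ of \eqref{trunc}. Its universal property gives $L_m\cong\tau^{\ge-m}L_{m+1}$. Hence $L=\operatorname{holim}L_m$ is bounded above, lies in $\LL$, and satisfies $\tau^{\ge-m}L\cong L_m$. Lift the given maps to $A\to L$, and let $K$ be the cocone.

For $R\in\R$ and $m\ge i$ we have $\Hom(L,R[i])\cong\Hom(L_m,R[i])\cong\Hom(A,R[i])$. So $\Hom(K,\R[i])=0$ for all $i$. Since $K$ is bounded above, it has no non-zero morphisms to bounded below objects of $\LL$. Writing $Y\cong\operatorname{holim}\tau^{\ge-m}Y$ for $Y\in\LL$, we obtain $K\in{}^\perp\LL$.

The subcategory ${}^\perp\LL*\LL$ is triangulated, closed under coproducts, and contains $A$. So it equals $\mathsf D(\Mod A)$, and ${}^\perp\LL$ is smashing. It is non-zero because $S_2\notin\LL$. The perfect complexes in it lie in $\Up=0$.
\end{proof}

\begin{thebibliography}{BCPW}
\bibitem[Am]{Am} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).
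\bibitem[AI]{AI} S. Asai, O. Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, arXiv:2112.14908.
\bibitem[BS]{BS} P. Balmer, M. Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra 236 (2001).
\bibitem[BCPW]{BCPW} N. Broomhead, R. Coelho Sim\~oes, D. Pauksztello, J. Woolf, \emph{Simple tilts of length hearts and simple-minded mutation}, arXiv:2401.02947.
\bibitem[B]{B} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
\bibitem[CSP]{CSP} R. Coelho Sim\~oes, D. Pauksztello, \emph{Simple-minded systems and reduction for negative Calabi-Yau triangulated categories}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1808.02519.
\bibitem[D]{D} A. Dugas, \emph{Torsion pairs and simple-minded systems in triangulated categories}, Appl. Categ. Structures 23 (2015).
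\bibitem[Fe]{Fe} J. Fei, \emph{Tropical $F$-polynomials \& general presentations}, J. Lond. Math. Soc. 107 (2023).
\bibitem[Fr]{Fr} A. Frolov, \emph{A smooth non-compactly generated category}, arXiv:2610.14874.
\bibitem[IYa]{IYa} O. Iyama, D. Yang, \emph{Silting reduction and Calabi-Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem[IYo]{IYo} O. Iyama, Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen-Macaulay modules}, Invent. Math. 172 (2008).
\bibitem[J]{J} H. Jin, \emph{Reductions of triangulated categories and simple-minded collections}, J. Lond. Math. Soc. 107 (2023); arXiv:1907.05114.
\bibitem[Ke]{Ke} B. Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. 84 (1994).
\bibitem[KL]{KL} S. Koenig, Y. Liu, \emph{Simple-minded systems in stable module categories}, Q. J. Math. 63 (2012).
\bibitem[KY]{KY} S. Koenig, D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014).
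\bibitem[Ku]{Ku} A. Kuznetsov, \emph{A simple counterexample to the Jordan-H\"older property for derived categories}, arXiv:1304.0903.
\bibitem[N]{N} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).
\bibitem[R1]{R1} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).
\bibitem[R2]{R2} J. Rickard, \emph{Equivalences of derived categories for symmetric algebras}, J. Algebra 257 (2002).
\bibitem[S]{S} A. Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. 92, Cambridge Univ. Press, 1985.
\bibitem[T]{T} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).
\bibitem[Z]{Z} Z. Zhang, \emph{On reduction and gluing technique of simple-minded systems over self-injective algebras}, arXiv:2606.16081.
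\end{thebibliography}

\end{document}
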